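\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\bb}{\mathcal B}
\newcommand{\ee}{\mathcal E}
\newcommand{\ii}{\mathcal I}
\newcommand{\K}{\widetilde K}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\f}{\infty}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hol}{\operatorname{Hol}}

\begin{document}

\title[Bifurcation sets in every base]{The two bifurcation sets of the beta transformation with a hole at $0$ in every base}
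\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B10, Secondary: 28A78, 11A63, 37E05}
\keywords{Bifurcation sets; beta transformation; local dimension; Lyndon words; H\"older exponent.}

\begin{abstract}
Let $K_\beta(t)$ be the set of points whose orbit under $x\mapsto\beta x\pmod 1$ avoids $[0,t)$. Let $\ee_\beta$ and $\bb_\beta$ be the bifurcation sets of $t\mapsto K_\beta(t)$ and $t\mapsto\dim_HK_\beta(t)$. Baker and Kong described $\bb_\beta$ by Lyndon intervals and by local dimension for multinacci $\beta$. Allaart and Kong extended this to bases in which $1$ has an eventually periodic expansion. We prove both descriptions for every $\beta>1$. We also compute the dimension of $\ee_\beta$ in every interval and its left and right local dimensions at every point, which answers two questions of Allaart and Kong. A conjecture of Baker and Kong on the equality $\bb_\beta=\ee_\beta$ fails exactly for Sturmian bases, and is true for the closures. Finally, the local H\"older exponent of the dimension function at $t\in\overline{\bb_\beta}\setminus\{0\}$ equals $\dim_HK_\beta(t)$, apart from at most one point where it is half as large.
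\end{abstract}

\maketitle

\section{Introduction}

For $\beta>1$ let $T_\beta(x)=\beta x\pmod 1$ on $[0,1)$. Removing the hole $[0,t)$ leaves the survivor set
\[
K_\beta(t):=\set{x\in[0,1):T_\beta^n(x)\ge t\ \forall n\ge0}.
\]
Write $\eta_\beta(t):=\dim_HK_\beta(t)$, with $\dim_H\emptyset=0$. We study the set-valued and the dimension bifurcation sets
\[
\ee_\beta:=\set{t\in[0,1):K_\beta(t')\ne K_\beta(t)\ \forall t'>t},\quad
\bb_\beta:=\set{t\in[0,1):\eta_\beta(t')\ne\eta_\beta(t)\ \forall t'>t}.
\]
Urba\'nski \cite{U86,U87} proved that $\eta_2$ is a Devil's staircase, that $\bb_2=\ee_2$, and that this set has local dimension $\eta_2(t)$ at each of its points $t$. Kalle, Kong, Langeveld and Li \cite{KKLL} extended the first statement to $\beta\in(1,2]$. The critical value $\tau_\beta:=\min\set{t:\eta_\beta(t)=0}$ was determined in \cite{AK1,AK3}.

Our starting point is the theorem of Baker and Kong \cite{BK}: for a multinacci number $\beta$,
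\begin{equation}\label{eq:BK}
\begin{split}
\bb_\beta=\ee_\beta&=\Big[0,1-\frac1\beta\Big)\setminus\bigcup[t_L,t_R)\\
&=\set{t\in[0,1):\lim_{r\to0}\dim_H(\bb_\beta\cap(t,t+r))=\eta_\beta(t)>0},
\end{split}
\end{equation}
where $[t_L,t_R)$ runs over the $\beta$-Lyndon intervals defined below. Allaart and Kong \cite{AK2} then showed that $\dim_H(\ee_\beta\cap[t,1])=\eta_\beta(t)$ for all $\beta>1$, and that $\ee_\beta\setminus\bb_\beta$ has positive dimension for almost every $\beta$. Let $\de(\beta)=\de_1\de_2\ldots$ be the quasi-greedy expansion of $1$. For the countably many $\beta$ with $\de(\beta)$ eventually periodic, they also found the plateaus of $\eta_\beta$ and the local dimension of $\bb_\beta$ \cite[Theorems 1.3 and 1.4]{AK2}. They left open the local dimension of $\ee_\beta$ at points of $\ee_\beta\setminus\bb_\beta$, and the left local dimensions of both sets. Sun and Li \cite{SL} described, by renormalization, the entropy plateaus of expansive Lorenz maps with a hole. Their setting includes $T_\beta$ for $\beta\le2$.

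The following intervals come from \cite{BK} and \cite{AK2}. We write $(x)_\la:=\sum_{i\ge1}x_i\la^{-i}$, $\si$ for the shift, $\prec$ for the lexicographic order and $b(t,\beta)$ for the greedy expansion of $t$. The word $w^\pm$ is $w$ with its last digit increased or decreased by one.

\begin{definition}
A word $w=w_1\ldots w_p$ is \emph{Lyndon} if $w_{i+1}\ldots w_p\succ w_1\ldots w_{p-i}$ for $1\le i<p$. It is \emph{$\beta$-Lyndon} if moreover $\si^n(w^\f)\prec\de(\beta)$ for all $n\ge0$. Its \emph{$\beta$-Lyndon interval} is $[t_L,t_R)$, where $t_L=t_L(w):=(w0^\f)_\beta$ and $t_R=t_R(w):=(w^\f)_\beta$. For $t\in\ee_\beta$ put
\[
m(t):=\inf\set{n\ge1:\si^n(\de(\beta))\lle b(t,\beta)},\qquad
\ga(t):=\begin{cases}(\de_1\ldots\de_{m(t)}^-)^\f&\text{if }m(t)<\f,\\ \de(\beta)&\text{if }m(t)=\f.\end{cases}
\]
The \emph{extended interval} of a $\beta$-Lyndon word $w\ne0$ is $[t_*,t_R)$, where $t_*=t_*(w):=(w^-\ga(t_R))_\beta$.
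\end{definition}

Note that $t_*\le t_L$, with equality if $m(t_R)=\f$. Our main result needs no assumption on the base.

\begin{main}\label{main:1}
For every $\beta>1$,
\begin{align*}
\bb_\beta&=[0,\tau_\beta)\setminus\bigcup_{t_R<\tau_\beta}[t_*,t_R)\\
&=\set{t\in[0,1):\lim_{r\to0}\dim_H(\bb_\beta\cap(t,t+r))=\eta_\beta(t)>0}.
\end{align*}
The plateaus of $\eta_\beta$ are $[\tau_\beta,1)$ and the intervals $[t_*,t_R]$ with $0<t_R\in\bb_\beta$. Moreover, for $0\le t<t'<1$ the set $\bb_\beta\cap(t,t')$ has dimension $\eta_\beta(t)$ if $\eta_\beta(t')<\eta_\beta(t)$, and is empty otherwise.
\end{main}

As $\eta_\beta$ is continuous, the last statement also gives the left local dimension of $\bb_\beta$. It is $0$ if $\eta_\beta$ is constant on some $(t-r,t]$, and $\eta_\beta(t)$ otherwise.

To describe $\ee_\beta$ we use the product over $\beta$-Lyndon words
\[
Z_t(z):=\prod_{w:\ t_R(w)\ge t}\big(1-z^{|w|}\big),\qquad t\in[0,1].
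\]
It extends holomorphically to the unit disc. For $t\in\ee_\beta$ its zeros there are those of the explicit series $1-\sum_{i\ge1}(\ga_i(t)-b_i(t,\beta))z^i$. For $t<t'$ let $\rho(t,t')$ be the least zero of $Z_t/Z_{t'}$ in $(0,1)$, or $1$ if there is none. With the convention $\inf\emptyset=1$, put
\[
R^+(t):=\inf\set{t_R(w):t_*(w)\le t<t_R(w)},\qquad R^-(t):=\inf\set{t_R(w):t_*(w)<t\le t_R(w)}.
\]

\begin{main}\label{main:2}
Let $\beta>1$.
\begin{enumerate}[{\rm(i)}]
\item For $0\le t<t'\le1$ we have $\dim_H(\ee_\beta\cap[t,t'))=-\log\rho(t,t')/\log\beta$.
\item For every $t\in[0,1)$, with $t>0$ in the second formula,
\begin{align*}
\lim_{r\to0}\dim_H(\ee_\beta\cap(t,t+r))&=\dim_H(\ee_\beta\cap[t,R^+(t))),\\
\lim_{r\to0}\dim_H(\ee_\beta\cap(t-r,t))&=\dim_H(\ee_\beta\cap[t,R^-(t))).
\end{align*}
\end{enumerate}
\end{main}

Together, (i) and (ii) answer the questions of \cite{AK2} about $\ee_\beta$. For an analogous formula for univoque bases see \cite{AK0}.

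Next we find the exact range of validity of \eqref{eq:BK}. Call $\beta$ \emph{balanced of slope} $\theta>0$ if $\de_n=\lceil n\theta\rceil-\lceil(n-1)\theta\rceil$ for all $n\ge1$. Every $\theta>0$ is the slope of exactly one base. The multinacci numbers have slopes $k/(k+1)$, and the irrational slopes give the \emph{Sturmian} bases.

\begin{main}\label{main:3}
For $\beta>1$ the following are equivalent: {\rm(a)} $\beta$ is balanced; {\rm(b)} $\overline{\bb_\beta}=\overline{\ee_\beta}$; {\rm(c)} $\ee_\beta$ has no isolated points. In this case $\bb_\beta=[0,1-1/\beta)\setminus\bigcup[t_L,t_R)$, and
\[
\ee_\beta=\begin{cases}\bb_\beta&\text{if the slope is rational},\\ \bb_\beta\cup\set{1-1/\beta}&\text{if the slope is irrational}.\end{cases}
\]
In particular, \eqref{eq:BK} holds if and only if $\beta$ is balanced of rational slope.
\end{main}

So the conjecture in \cite{BK}, that $\bb_\beta=\ee_\beta$ if and only if $\ee_\beta$ has no isolated points, fails exactly for Sturmian bases. Theorem \ref{main:3} overlaps with earlier work. The bases satisfying (c) were identified in \cite{KKLL,AK3}, and criteria for $\bb_\beta=\ee_\beta$ appear in \cite{AK2,SL}. We include it because it follows quickly from Theorem \ref{main:1}.

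Finally, let $\Hol(\eta_\beta,t)$ be the supremum of those $\alpha\ge0$ for which $\eta_\beta$ is $\alpha$-H\"older on a neighbourhood of $t$. For integer $\beta$, Carminati and Tiozzo \cite{CT} showed that it equals $\eta_\beta(t)$ at bifurcation points. Kuang, Li and Xiao \cite{KLX} state the corresponding lower bound for $\beta<2$, under a hypothesis on the tails of $\de(\beta)$. Call $t$ \emph{exceptional} if $t=t_*(w)$, where $t_R(w)\in\bb_\beta$, $m:=m(t_R(w))<\f$, and
\[
\si^m(\de(\beta))=w^\f,\qquad \beta^{-|w|\eta_\beta(t)}+\beta^{-m\eta_\beta(t)}=1.
\]
The first equation determines $w$. So a base has at most one exceptional point, and only countably many bases have one. An example is given in Section \ref{sec:final}.

\begin{main}\label{main:4}
Let $\beta>1$ and $t\in\overline{\bb_\beta}\setminus\set0$. Then $\Hol(\eta_\beta,t)=\eta_\beta(t)/2$ if $t$ is exceptional, and $\Hol(\eta_\beta,t)=\eta_\beta(t)$ otherwise.
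\end{main}

The proofs in \cite{BK,AK2} rest on transitivity of symbolic survivor sets. We count Lyndon words instead, and use the kneading theory of Milnor and Thurston \cite{MT}. Section \ref{sec:prelim} contains the combinatorial preliminaries, and Section \ref{sec:count} proves Theorem \ref{main:2}(i). Sections \ref{sec:1}--\ref{sec:4} complete the proofs of the four theorems. Section \ref{sec:final} contains some remarks.

\section{Preliminaries and extended $\beta$-Lyndon intervals}\label{sec:prelim}

We fix $\beta>1$ and drop it from the notation. Sequences have digits in $A=\set{0,\ldots,\lceil\beta\rceil-1}$. For a nonempty word $u$ and a sequence $x$,
\begin{equation}\label{eq:order}
ux\prec x\iff u^\f\prec x\iff u^\f\prec ux,
\end{equation}
and the same holds with $\succ$ or $=$ in place of $\prec$. Put
\[
\Sigma(a,c):=\set{x:a\lle\si^nx\lle c\ \forall n\ge0},\qquad \K(t):=\Sigma(b(t),\de).
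\]
For a subshift $X$, let $B_n(X)$ be its set of words of length $n$, and let $h(X)=\inf_n\frac1n\log\#B_n(X)$ be its entropy. We set $h(\emptyset)=0$. The next lemma is essentially due to Parry \cite{P60}.

\begin{lemma}\label{lem:parry}
The map $\beta\mapsto\de(\beta)$ is an increasing bijection from $(1,\f)$ onto the sequences $x$ of non-negative integers that do not end in $0^\f$ and satisfy $\si^nx\lle x$ for all $n$. The map $t\mapsto b(t)$ is a right-continuous increasing bijection from $[0,1)$ onto $\set{x:\si^nx\prec\de\ \forall n\ge0}$, and it conjugates $T$ to $\si$. The map $x\mapsto(x)_\beta$ is non-decreasing on $\K(0)$.
\end{lemma}

Call $x$ \emph{self-minimal} if $\si^nx\lge x$ for all $n$. As in \cite{KKLL,AK3},
\begin{equation}\label{eq:E}
\ee=\set{t:t\in K(t)}=\set{t:b(t)\text{ is self-minimal}}.
\end{equation}
Indeed, $t\in K(t)$ clearly implies $t\in\ee$. If $T^nt<t$, then $K(t)$ misses some $[t,t+r)$ by right-continuity of $T^n$, and so $K(t)=K(t+r)$. By \eqref{eq:order} and \eqref{eq:E}, $\ee$ contains every $t_R$ and misses every $[t_L,t_R)$.

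We use two standard facts about words \cite{Lo}. First, each periodic orbit of $\si$ has smallest point $w^\f$ for a unique Lyndon word $w$, and $|w|$ is its minimal period. Second, two words $f,g$ with $f^\f\ne g^\f$ generate a free monoid. So a subshift containing all their infinite concatenations has entropy at least $\log\mu>0$, where $\mu^{-|f|}+\mu^{-|g|}=1$.

\begin{lemma}\label{lem:prefix}
A non-periodic self-minimal sequence $x\in\K(0)$ has arbitrarily long Lyndon prefixes. Each of them, say $w$, is $\beta$-Lyndon and satisfies $w^\f\prec x$.
\end{lemma}
\begin{proof}
The word $x_1$ is Lyndon. Let $w$ be a Lyndon prefix of length $p$. Since $x\prec\si^px$, \eqref{eq:order} gives $y:=w^\f\prec x\prec\si^px$. Hence $\si^iy\prec\si^ix\lle\de$ for $0\le i<p$, so $w$ is $\beta$-Lyndon. Let $n>p$ be the first index with $y_n<x_n$. For $1\le i<n$,
\[
x_{i+1}\ldots x_n\succ y_{i+1}\ldots y_n\lge y_1\ldots y_{n-i}=x_1\ldots x_{n-i}.
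\]
So $x_1\ldots x_n$ is a longer Lyndon prefix.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $t\in\ee$. Then $b(t)\lle\si^n\ga(t)\lle\ga(t)$ for all $n$, and $b(s)\lle\ga(t)$ for all $s\in K(t)$. If $m(t)<\f$, then $\ga(t)\prec\de$.
\end{lemma}
\begin{proof}
This is clear if $m:=m(t)=\f$, so let $m<\f$ and $a=b(t)$. We have $\de_m\ge1$, since otherwise $m\ge2$ and $\si^{m-1}\de\lle0a\lle a$. Put $v=\de_1\ldots\de_m^-$. The expansion of a point $s\in K(t)$ cannot contain $v^+$, because the rest of it would be smaller than $\si^m\de\lle a$. So all its blocks of length $m$ are at most $v$, and $b(s)\lle v^\f$. In particular $\si^na\lle v^\f$ for all $n$.

Let $0\le i<m$. Since $\si^i\de\succ a$, we have $\de_{i+1}\ldots\de_m\lge a_1\ldots a_{m-i}$. Equality would give $\si^m\de\succ\si^{m-i}a\lge a$, which is false. Therefore
\[
\de\lge\si^i\de\succ\si^i(v^\f)=\de_{i+1}\ldots\de_m^-v^\f\lge a_1\ldots a_{m-i}\si^{m-i}a=a.
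\]
Thus $v^\f$ and its shifts are expansions of points of $K(t)$, and the lemma follows.
\end{proof}

Consequently $\Sigma(b(t),\ga(t))$ contains $b(t)$ and $\ga(t)$. It consists of $b(K(t))$ and possibly some sequences ending in $\de$. Note also that $m(t)$ and $\ga(t)$ are non-increasing in $t$, and that $t_R(w)-t_*(w)\le2\beta^{-|w|}$. Part (ii) of the next lemma is a form of the nesting property from \cite{AK2}.

\begin{lemma}\label{lem:ext}
Let $w\ne0$ be $\beta$-Lyndon, $\ga=\ga(t_R)$ and $a^*=w^-\ga$.
\begin{enumerate}[{\rm(i)}]
\item We have $w^\f\lle\si^na^*\lle\ga$ for all $n\ge1$. A point $t$ lies in $[t_*,t_R)$ if and only if $a^*\lle b(t)\prec w^\f$. If $m(t_R)<\f$, then $a^*=b(t_*)$ and $t_*\in\ee$.
\item If $u\ne0$ is $\beta$-Lyndon and $t_R(u)\in[t_*(w),t_R(w))$, then $t_*(u)\ge t_*(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $p=|w|$. For $0\le i<p$ we have $\si^ia^*\prec\si^i(w^\f)\prec\de$. For $0<i<p$ we have $\si^ia^*\lge w^\f$, because $w_{i+1}\ldots w_p^-\lge w_1\ldots w_{p-i}$ and $\ga\lge\si^{p-i}(w^\f)$. If $m(t_R)<\f$, then $a^*$ is therefore a self-minimal greedy expansion and $\si a^*\in b(K(t_R))$. All claims then follow from Lemma \ref{lem:gamma}. If $m(t_R)=\f$, it remains to note that $b(t)\lge w^-\de$ is equivalent to $b(t)\lge w0^\f$.

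(ii) We have $a^*\lle u^\f\prec w^\f$. Let $k=|u|$. If $u$ were a prefix of $a^*$, then $\si^ka^*\lle u^\f\prec w^\f$, contrary to (i). Hence $u^-\lge a_1^*\ldots a_k^*$. Since $\ga(t_R(u))\lge\ga\lge\si^ka^*$, we get $u^-\ga(t_R(u))\lge a^*$. Now apply Lemma \ref{lem:parry}.
\end{proof}

\section{Counting $\beta$-Lyndon words}\label{sec:count}

Let $X=\Sigma(a,c)$ with $a,c\in X$. Every nonempty $\K(t)$ has this form, with $a$ and $c$ its smallest and largest points. Write $[x]:=\sum_{i\ge1}x_iz^i$ and
\[
\la:=e^{h(X)},\qquad L_n:=\#B_n(X),\qquad L(z):=\sum_{n\ge0}L_nz^n,\qquad D_X(z):=1-[c]+[a],
\]
where $L_0=1$ and $L_{-1}=0$. For $x\in X$, let $N_n(x)$ be the number of words in $B_n(X)$ smaller than $x_1\ldots x_n$.

A \emph{gap of level $k$} is a pair $g\prec g'$ in $X$ that first differ at index $k$ and have no point of $X$ between them. Gaps of level at most $n$ correspond to pairs of consecutive words in $B_n(X)$. So $N_n(x)$ counts those with $g'\lle x$. Every gap of level $k$ satisfies
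\begin{equation}\label{eq:gap}
\si^kg=c,\qquad\si^kg'=a.
\end{equation}
To see this, note that for $i<k$ the $i$-th shifts of $g_1\ldots g_kc$ and $g'_1\ldots g'_ka$ lie between $\si^ig$ and $\si^ig'$. So both sequences belong to $X$, and they must equal $g$ and $g'$.

The following lemma is classical in substance; see \cite{P66,MT,GH}. We prove the form we need.

\begin{lemma}\label{lem:knead}
\begin{enumerate}[{\rm(i)}]
\item For $x,y\in X$ we have $N_n(x)-N_n(y)=\sum_{i=1}^n(x_i-y_i)L_{n-i}$.
\item We have $(1-z)L(z)D_X(z)=1$, so $D_X$ has no zero in $|z|<1/\la$. If $\la>1$, then $D_X(1/\la)=0$. In that case $x\mapsto(x)_\la$ is non-decreasing on $X$, agrees at the two ends of each gap, and maps $X$ onto an interval of length $1$.
\item Let $p$ and $q$ be the minimal periods of $a$ and $c$, with value $\f$ for a non-periodic sequence and $z^\f:=0$. Then, with $O$ running over the periodic orbits in $X$,
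\[
\prod_O\big(1-z^{\#O}\big)=\frac{(1-z^p)(1-z^q)}{1-z}\,D_X(z).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In the lexicographically ordered set $A\times B_{n-1}(X)$, the subset $B_n(X)$ is the interval from $a_1\ldots a_n$ to $c_1\ldots c_n$. Indeed, if $du$ lies strictly between these words and $y\in X$ begins with $u$, then $dy\in X$. Hence
\[
N_n(x)-N_n(y)=(x_1-y_1)L_{n-1}+N_{n-1}(\si x)-N_{n-1}(\si y),
\]
and (i) follows by induction.

(ii) By (i), for $|z|<1/\la$,
\begin{equation}\label{eq:gen}
\sum_n(N_n(x)-N_n(y))z^n=L(z)([x]-[y]).
\end{equation}
Taking $x=c$ and $y=a$ gives the identity in (ii). Let $\la>1$ and $z\nearrow1/\la$. Then $L(z)\to\f$, because $L_n\ge\la^n$. So $D_X(1/\la)=0$, that is, $(c)_\la-(a)_\la=1$. Monotonicity follows from \eqref{eq:gen}. For a gap we have $0\le N_n(g')-N_n(g)\le1$, so \eqref{eq:gen} gives $(g)_\la=(g')_\la$. Hence the compact set $(X)_\la$ is an interval.

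(iii) Let $P_n$ be the number of fixed points of $\si^n$ in $X$. For $u\in B_n(X)$, let $l_u$ and $r_u$ be the smallest and largest points of $X$ beginning with $u$. Comparing the first $n$ shifts shows that $u^\f\in X$ if and only if $l_u\lle u^\f\lle r_u$. By \eqref{eq:order},
\[
P_n=\sum_{u\in B_n(X)}\big(\one\{r_u\lle\si^nr_u\}-\one\{l_u\prec\si^nl_u\}\big).
\]
The points $r_u=c$ and $l_u=a$ contribute $\one\{\si^nc=c\}+\one\{\si^na=a\}-1$. The other points pair up into the gaps of level $k\le n$. By \eqref{eq:gap}, such a gap contributes
\[
\one\{g'\lle\si^{n-k}c\}-\one\{g'\lle\si^{n-k}a\}+\one\{\si^ng=g\}+\one\{\si^ng'=g'\}.
\]
Each $r_u$ is eventually mapped to $c$. Conversely, a fixed point of $\si^n$ on the orbit of $c$ is the largest point of its $n$-cylinder. So exactly $q\one\{q\mid n\}$ of the $r_u$ are fixed by $\si^n$, and likewise $p\one\{p\mid n\}$ of the $l_u$. Here these numbers are $0$ for infinite periods. The number of gaps of level $k$ with $g'\lle x$ is $N_k(x)-N_{k-1}(x)$. Using (i) we obtain
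\begin{align*}
P_n+1-p\one\{p\mid n\}-q\one\{q\mid n\}
&=\sum_{k=1}^n\sum_{i=1}^k(c_{n-k+i}-a_{n-k+i})(L_{k-i}-L_{k-i-1})\\
&=\sum_{j=1}^nj(c_j-a_j)(L_{n-j}-L_{n-j-1}).
\end{align*}
This is the coefficient of $z^n$ in $-zD_X'(z)(1-z)L(z)=-zD_X'(z)/D_X(z)$. So the two sides of (iii) have the same logarithmic derivative, and both equal $1$ at $z=0$.
\end{proof}

Write $F\doteq G$ if $F/G$ is a product of boundedly many factors $(1-z^k)^{\pm1}$. Such a quotient is positive on $(0,1)$, and is uniformly bounded above and below in modulus on compact subsets of the unit disc. Put $D_t:=D_{\K(t)}$, with $D_t:=1$ if $\K(t)$ is empty.

The periodic orbits in $\K(t)$ are those of the $\beta$-Lyndon words with $t_R\ge t$, and possibly that of $\de$. In the latter case $c=\de$, and the factor $1-z^q$ in (iii) accounts for this orbit. Hence $Z_t$ is holomorphic in the unit disc, and
\begin{equation}\label{eq:Z}
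Z_t\doteq D_t,\qquad\text{the $n$-th coefficient of $Z_t$ has modulus at most }4\beta(n+1).
\end{equation}
Similarly, $Z_t\doteq1-[\ga(t)]+[b(t)]$ for $t\in\ee$. The next proposition contains Theorem \ref{main:2}(i).

\begin{proposition}\label{prop:dim}
Let $0\le t<t'\le1$, and let $M_n$ be the number of $\beta$-Lyndon words of length $n$ with $t_R\in[t,t')$. Then
\[
\dim_H(\ee\cap[t,t'))=\limsup_{n\to\f}\frac{\log^+M_n}{n\log\beta}=-\frac{\log\rho(t,t')}{\log\beta}.
\]
Moreover, $Z_t/Z_{t'}$ has no zeros or poles in $|z|<\rho(t,t')$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:prefix}, each non-periodic point of $\ee\cap(t,t')$ lies in $[t_L(w),t_L(w)+\beta^{-|w|}]$ for infinitely many $w$ with $t_R(w)\in[t,t')$. These coverings give the inequality $\le$ in the first equation.

For the converse let $w$ be $\beta$-Lyndon of length $n$. If a rotation $u$ of $w$ were a prefix of $\de$, then $\si^n\de\lle\de$ and \eqref{eq:order} would give $\de\lle u^\f$, which is false. So every rotation of $w$ is smaller than $\de_1\ldots\de_n$. Let $j(w)\in\set{0,\ldots,n-1}$ be the length of the longest suffix of $w$ that is a prefix of $\de$.

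Suppose $|w'|=n$ and $j(w)=j(w')=j$. Consider a block of length $n$ in $ww'$ whose first $i$ digits lie in $w$. If $i>j$, these digits form a word smaller than $\de_1\ldots\de_i$. If $i\le j$, they also form a suffix of $w'$, so the block is a rotation of $w'$. In both cases the block is smaller than $\de_1\ldots\de_n$.

Assume $M_n\ge2n$. Among the words counted by $M_n$ choose $u_0\prec u_1\prec\dots\prec u_k$ with the same value of $j$, where $k+1\ge M_n/n$. We have just seen that all their concatenations are greedy expansions. Each $x\in u_0\set{u_1,\ldots,u_k}^\N$ is self-minimal, because a proper suffix of any $u_i$ exceeds the prefix of $u_0$ of the same length. Also $u_0^\f\prec x\prec u_1^\f$. So $\ee\cap[t,t')$ contains a similar copy of a strongly separated self-similar set with $k$ maps of ratio $\beta^{-n}$. Its dimension is $\log k/(n\log\beta)$. This proves the first equation.

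Finally, $F:=Z_t/Z_{t'}=\prod_n(1-z^n)^{M_n}$ is meromorphic in the unit disc, and
\[
-zF'(z)/F(z)=\sum_n\frac{nM_nz^n}{1-z^n}
\]
has non-negative Taylor coefficients. This series converges for $|z|<R:=\exp(-\limsup\frac1n\log^+M_n)$, so $F$ has no zero or pole there. If $R<1$, then $R$ is its radius of convergence. By Pringsheim's theorem $R$ is then a zero or a pole of $F$. It is a zero, since $0<F\le1$ on $(0,R)$. Thus $R=\rho(t,t')$.
\end{proof}

Put $\rho(t):=\rho(t,1)$. The first part of the next corollary recovers the dimension formula of Raith \cite{R} (see \cite{KKLL}) and \cite[Theorem 1.1]{AK2}.

\begin{corollary}\label{cor:eta}
For all $t\in[0,1)$,
\[
\eta(t)=\dim_H(\ee\cap[t,1))=\frac{h(\K(t))}{\log\beta}=-\frac{\log\rho(t)}{\log\beta}.
\]
The map $(\beta,t)\mapsto\eta_\beta(t)$ is continuous on $(1,\f)\times[0,1)$.
\end{corollary}
\begin{proof}
Lemma \ref{lem:knead}(ii) and \eqref{eq:Z} give $\rho(t)=e^{-h(\K(t))}$. We have $\ee\cap[t,1)\subset K(t)$, and covering by cylinders gives $\eta(t)\le h(\K(t))/\log\beta$. Now apply Proposition \ref{prop:dim}.

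Let $(\beta_k,t_k)\to(\beta,t)$. By Lemma \ref{lem:parry}, a Lyndon word $w\ne0$ is $\beta'$-Lyndon if and only if $\beta'>\beta_w$, where $\de(\beta_w)$ is the largest shift of $w^\f$. So for large $k$ a given word occurs in the product for $(\beta_k,t_k)$ if and only if it occurs in the product for $(\beta,t)$. There are at most two exceptions: the word with $\beta_w=\beta$, and the $\beta$-Lyndon word with $t_R=t$. Thus every subsequence of these products has a further subsequence converging coefficientwise to some $F\doteq Z_t$. By \eqref{eq:Z} the convergence is locally uniform. Since $\rho$ is the least modulus of a zero in the disc (or $1$), Hurwitz's theorem gives continuity.
\end{proof}

\section{Proof of Theorem \ref{main:1}}\label{sec:1}

We first show that $\eta$ is constant on the extended intervals with $t_R<\tau$. In the next two lemmas $w\ne0$ is a $\beta$-Lyndon word with $m:=m(t_R)<\f$, and
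\[
p:=|w|,\qquad v:=\de_1\ldots\de_m^-,\qquad D_w:=1-[v^\f]+[w^\f]\doteq Z_{t_R}.
\]
The first lemma is the factorization of a kneading determinant under renormalization; compare \cite{GH}.

\begin{lemma}\label{lem:factor}
The functions $Z_t/Z_{t_R}$, $t\in[t_*,t_R]$, are holomorphic and uniformly bounded on compact subsets of the unit disc. Moreover,
\[
[w^-v^\f]-[w^\f]=-z^pD_w\qquad\text{and}\qquad D_{t_*}=D_w\cdot(1-z^p-G(z)).
\]
Here $G(z)=z^m$ if $\si^m\de=w^\f$, and otherwise $G(z)<z^m$ for all $0<z<1$.
\end{lemma}
\begin{proof}
Let $P=\{x\in\K(t_*):x\lle w^\f\}$ and $Q=\{x\in\K(t_*):x\lge v^\f\}$. Every $x\in\K(t_*)$ satisfies $w^-v^\f\lle x\lle\de\lle v^+w^\f$. So each point of $P$ is $wy$ with $y\in P$, or $w^-y$ with $y\in Q$. Each point of $Q$ is $vy$ with $y\in Q$, or $v^+y$ with $y\in P$. Put $e_P(x)=[x]-[w^\f]$ and $e_Q(x)=[x]-[v^\f]$. Then
\begin{align*}
e_P(wy)&=z^pe_P(y),&e_P(w^-y)&=z^p(e_Q(y)-D_w),\\
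e_Q(vy)&=z^me_Q(y),&e_Q(v^+y)&=z^m(e_P(y)+D_w).
\end{align*}
Iterating, we see that $-e_P/D_w$ on $P$ and $e_Q/D_w$ on $Q$ are alternating series $z^{n_1}-z^{n_2}+\cdots$, possibly finite or empty. The exponents $n_1<n_2<\cdots$ are the positions where the blocks $w^-$ and $v^+$ end.

For $t\in[t_*,t_R]$ we have $w^\f,v^\f\in\K(t)$. So $a=\min\K(t)$ lies in $P$, $c=\max\K(t)$ lies in $Q$, and $D_t=D_w+e_P(a)-e_Q(c)$. Thus $D_t/D_w$ has coefficients bounded by $2$, which gives the first claim. For $t=t_*$ we have $a=w^-v^\f$ and $e_P(a)=-z^pD_w$. The series $G=e_Q(c)/D_w$ has $n_1\ge m$. So $G<z^m$ on $(0,1)$ unless $c=v^+w^\f$, in which case $G=z^m$. Finally, $c=v^+w^\f$ if and only if $\de=v^+w^\f$.
\end{proof}

Let $s_w$ solve $\beta^{-ps}+\beta^{-ms}=1$. If $m(t_R)=\f$, put $s_w=0$; then $\ee\cap[t_*,t_R)$ is empty. By Lemma \ref{lem:factor} and Proposition \ref{prop:dim}, for every $\beta$-Lyndon word $w\ne0$,
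\begin{equation}\label{eq:sw}
\dim_H(\ee\cap[t_*,t_R))\le s_w,\qquad\text{and}\qquad s_w\to0\ \text{ as }|w|\to\f.
\end{equation}

\begin{lemma}\label{lem:ineq}
If $\la:=\beta^{\eta(t_R)}>1$, then $\la^{-p}+\la^{-m}\le1$. The inequality is strict if $v^\f$ and $w^\f$ lie on the same orbit.
\end{lemma}
\begin{proof}
The subshift $X=\Sigma(w^\f,v^\f)$ has entropy $\log\la$, since $D_X=D_w\doteq Z_{t_R}$.

Case (I). The orbits are distinct. Consider pairs $x\prec y$ with $x$ on the orbit of $w^\f$ and $y$ on the orbit of $v^\f$, and choose one with the longest common prefix. Write $x=f^\f$ and $y=g^\f$ with $|f|=p$ and $|g|=m$. It suffices to show that $X$ contains all concatenations of $f$ and $g$.

By \eqref{eq:order}, every such concatenation $\xi$ satisfies $x\lle\xi\lle y$. A shift of a concatenation has the form $u\xi$, where $u$ is a nonempty suffix of $f$ or $g$. Suppose $u$ is a suffix of $f$. Then $ux$ lies on the orbit of $w^\f$, so $u\xi\lge ux\lge w^\f$. If $u\xi\succ v^\f$, then $ux\prec v^\f\prec uy$. The pair $(ux,v^\f)$ would then have a longer common prefix than $(x,y)$, which is impossible. A suffix of $g$ is treated symmetrically.

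Case (II). The orbits coincide, so $m\ge p$. Let $o_1\prec\dots\prec o_p$ be the orbit, and put $\ell_i=(o_{i+1})_\la-(o_i)_\la$. By Lemma \ref{lem:knead}(ii) these $p-1$ numbers are non-negative with sum $1$. We have
\[
\la\ell_i=k_i+(\si o_{i+1})_\la-(\si o_i)_\la,
\]
where $k_i\ge0$ is the difference of the first digits of $o_{i+1}$ and $o_i$. If $k_i=0$ then $\si o_i\prec\si o_{i+1}$. It follows in all cases that $\la\ell_i$ is a combination of the $\ell_j$ with non-negative integer coefficients.

Let $\ell$ be the least positive $\ell_j$, and suppose $\la^{p-1}<2$. A positive combination smaller than $2\ell$ is a single $\ell_j$. So by induction the $p$ distinct numbers $\ell,\la\ell,\ldots,\la^{p-1}\ell$ all occur among the $\ell_j$, which is absurd. Hence $\la^{-p}+\la^{-m}\le2\la^{-p}<1$.
\end{proof}

Thus $s_w\le\eta(t_R)$ whenever $t_R<\tau$. By \eqref{eq:sw} and Corollary \ref{cor:eta},
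\begin{equation}\label{eq:const}
\eta\text{ is constant on }[t_*,t_R]\text{ if }t_R<\tau.
\end{equation}

The converse rests on the following lemma, which we use again for Theorem \ref{main:2}. Call a family $\ii$ of subsets of $A^\N$ an \emph{invariant ideal} if it contains all singletons, is closed under subsets and countable unions, and satisfies $S\in\ii\iff dS\in\ii$ for every digit $d$.

\begin{lemma}\label{lem:core}
Let $t\in[0,1)$, and let $\ii$ be an invariant ideal with $X:=\K(t)\notin\ii$. Let $Y$ be the set of $x\in X$ such that $U\cap X\notin\ii$ for every neighbourhood $U$ of $x$. Then $Y$ is a nonempty subshift and $X\setminus Y\in\ii$. Moreover, $\min Y=b(t')$ for some $t'\in\ee$, and $\max Y\lge\ga(t')$. Either $t'=t$, or $t'=t_R(w)$ for a $\beta$-Lyndon word $w$ with $t\in[t_*(w),t_R(w))$.
\end{lemma}
\begin{proof}
The set $X\setminus Y$ is open in $X$ and is a countable union of members of $\ii$. So $Y$ is nonempty, closed and without isolated points. Invariance of $\ii$ gives $\si Y\subset Y$. Put $a=b(t)$. Since strict inequalities are open conditions, invariance also gives
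\begin{equation}\label{eq:sat}
y\in Y\ \text{ and }\ a\prec\si^i(uy)\prec\de\ \text{ for }0\le i<|u|\quad\Longrightarrow\quad uy\in Y.
\end{equation}
Let $e=\min Y$ and $f=\max Y$. Then $e$ is self-minimal. If $\si^ke=\de$, then $e$ would be the only point of $Y$ beginning with $e_1\ldots e_k$, and so would be isolated. Hence $e=b(t')$ with $t'\in\ee$ and $t'\ge t$.

Suppose $f\prec\ga:=\ga(t')$. Let $k$ be the first index where they differ, and let $u=\ga_1\ldots\ga_k$. For $0\le i<k$, Lemma \ref{lem:gamma} gives
\[
a\lle\si^if\prec\si^i(ue)\lle\si^i\ga\lle\de.
\]
The last inequality is strict if $m(t')<\f$, and the one before it is strict if $m(t')=\f$. By \eqref{eq:sat} we get $ue\in Y$, although $ue\succ f$. So $f\lge\ga$.

Now let $t'>t$. Suppose $e$ is not periodic. By Lemma \ref{lem:prefix} it has a Lyndon prefix $u$ with $u\succ a_1\ldots a_{|u|}$. Then $ue\succ a$, and $\si^i(ue)\succ e\succ a$ for $0<i<|u|$ because $u$ is Lyndon. Since $e\prec\si^{|u|}e$, we also have $\si^i(ue)\prec\si^ie\prec\de$ for $0\le i<|u|$. Thus $ue\in Y$ and $ue\prec e$, a contradiction.

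Hence $e=w^\f$ for a $\beta$-Lyndon word $w\ne0$. As in Lemma \ref{lem:ext}(i), $\si^i(w^-f)\prec\de$ for $0\le i<|w|$, and $\si^i(w^-f)\lge e\succ a$ for $0<i<|w|$. But $w^-f\prec e$, so $w^-f\notin Y$. Therefore \eqref{eq:sat} forces $a\lge w^-f\lge w^-\ga$. By Lemma \ref{lem:ext}(i), $t\in[t_*(w),t_R(w))$.
\end{proof}

\begin{proposition}\label{prop:plateau}
Let $t<\tau$ and $\la=\beta^{\eta(t)}$.
\begin{enumerate}[{\rm(i)}]
\item If $t\notin\bb$, then $t$ lies in an extended interval $[t_*,t_R)$ with $t_R\in\bb$.
\item If $t\in\bb$, then $(x)_\la>(b(t))_\la$ for all $x\in\K(t)\setminus\set{b(t)}$, and $1/\la$ is a simple zero of $Z_t$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:knead}(ii), $(\K(t))_\la$ is an interval $[\kappa,\kappa+1]$. Apply Lemma \ref{lem:core} to the ideal of sets $S$ with $(S)_\la$ countable, and keep the notation $Y,e,f,t'$. The compact set $(Y)_\la$ has countable complement in $[\kappa,\kappa+1]$. So $(e)_\la=\kappa$ and $(f)_\la=\kappa+1$. Since $x\mapsto(x)_\la$ is monotone and is not constant near $e$ or $f$, for $x\in\K(t)$ we have
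\begin{equation}\label{eq:strict}
x\succ e\ \Longrightarrow\ (x)_\la>\kappa,\qquad x\prec f\ \Longrightarrow\ (x)_\la<\kappa+1.
\end{equation}
The subshift $X'=\Sigma(e,f)\subset\K(t')$ contains $e$ and $f$, and $D_{X'}(1/\la)=0$. Hence $h(X')=\log\la$ and $\eta(t')=\eta(t)$. For $s>t'$, the set $(\K(s))_\la$ is a compact subset of $(\kappa,\kappa+1]$, so it is not an interval of length $1$. By Lemma \ref{lem:knead}(ii), $\eta(s)\ne\eta(t)$. Thus $t'\in\bb$, and $t'=t$ exactly when $t\in\bb$. This proves (i) and the first part of (ii).

Now let $t'=t$. Since $f\lge\ga(t)$, we have $D_{X'}\doteq Z_t$. By Lemma \ref{lem:knead}(ii) it suffices to show that $L_n=\#B_n(X')=O(\la^n)$. We use a growth estimate in the spirit of \cite{LY}.

Suppose $x\prec y$ in $X'$ first differ at index $j$ and $(x)_\la=(y)_\la$. Then $y_j-x_j=(\si^jx)_\la-(\si^jy)_\la\le1$. So \eqref{eq:strict} gives $y_j=x_j+1$, $\si^jx=f$ and $\si^jy=e$, which means that $(x,y)$ is a gap. Hence distinct gaps of $X'$ have distinct values under $(\cdot)_\la$.

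Fix $k$ with $\la^k>2$, and let $\varepsilon>0$ be less than all distances between the values of gaps of level at most $k$. For $u\in B_n(X')$ put $\ell_u=(\si^nr_u)_\la-(\si^nl_u)_\la$, with $l_u,r_u$ as in Lemma \ref{lem:knead}. Then $\sum_u\ell_u=\la^n$. If $\ell_u\le\varepsilon$, then $u$ has at most two extensions in $B_{n+k}(X')$. Therefore $L_{n+k}\le2L_n+L_k\la^n/\varepsilon$, and so $L_n=O(\la^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:1}]
Clearly $\bb\subset[0,\tau)$. The first description of $\bb$ and the list of plateaus follow from \eqref{eq:const} and Proposition \ref{prop:plateau}(i).

Let $t\in\bb$. By Corollary \ref{cor:eta}, $\eta(t)$ is the maximum of $\dim_H(\ee\cap[t,t+r))$ and $\eta(t+r)$. As $\eta(t+r)<\eta(t)$, we get $\dim_H(\ee\cap(t,t+r))=\eta(t)$ for all small $r>0$. By \eqref{eq:sw}, only finitely many words have $s_w>\eta(t)/2$. No interval $[t_*,t_R)$ with $t_R<\tau$ contains $t$. So for small $r$, every such interval that meets $(t,t+r)$ has $s_w\le\eta(t)/2$. If also $t+r<\tau$, these countably many intervals cover $(t,t+r)\setminus\bb$. Hence $(\ee\setminus\bb)\cap(t,t+r)$ has dimension at most $\eta(t)/2$, and
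\begin{equation}\label{eq:locB}
\dim_H(\bb\cap(t,t+r))=\eta(t)>0.
\end{equation}

Now take any $t<t'$. If $\eta(t')=\eta(t)$, then $\bb\cap(t,t')$ is empty. Otherwise the largest $s$ with $\eta(s)=\eta(t)$ lies in $\bb\cap[t,t')$. By \eqref{eq:locB} at $s$ and the inclusion $\bb\cap(t,t')\subset K(t)$, the set $\bb\cap(t,t')$ has dimension $\eta(t)$. This is the last assertion of the theorem, and it implies the second description of $\bb$.
\end{proof}

\section{Proof of Theorem \ref{main:2}}\label{sec:2}

Part (i) is Proposition \ref{prop:dim}. For (ii), denote the right and left limits by $d^+(t)$ and $d^-(t)$. If the set defining $R^\pm(t)$ is infinite, then $R^\pm(t)=t$, and $d^\pm(t)=0$ by \eqref{eq:sw}. So the formula holds in that case. In proving the next two lemmas we may therefore assume that this set is finite.

\begin{lemma}\label{lem:right}
For $t\in[0,1)$ we have $d^+(t)=\dim_H(\ee\cap[t,R^+(t)))$.
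\end{lemma}
\begin{proof}
Here $R:=R^+(t)>t$, so the inequality $\le$ is clear. Let $0\le\alpha<\dim_H(\ee\cap[t,R))$, and choose $t_1\in(t,R)$ with $\dim_H(\ee\cap[t_1,R))>\alpha$. Let $H$ be the set of sequences having a shift in $b(K(t_1))$. Then
\[
\ii=\set{S\subset A^\N:\dim_H(S\cap H)_\beta\le\alpha}
\]
is an invariant ideal. It does not contain $b(\ee\cap[t_1,R))\subset\K(t)$. So the set $Y$ of Lemma \ref{lem:core} meets $b(\ee\cap[t_1,R))$, and $t'<R$. By the definition of $R$, this forces $t'=t$. That is, $b(t)\in Y$.

Let $0<r<t_1-t$ and $S=\set{x\in\K(t)\cap H:x\prec b(t+r)}$. Then $\dim_H(S)_\beta>\alpha$. All but countably many elements of $S$ are greedy expansions. The orbit of the corresponding point starts in $[t,t+r)$, stays in $[t,1)$, and eventually stays in $[t_1,1)$. So this orbit has a smallest point, which lies in $\ee\cap[t,t+r)$ by \eqref{eq:E}. Thus, up to a countable set,
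\[
(S)_\beta\subset\bigcup_{n\ge0}T^{-n}(\ee\cap[t,t+r)).
\]
Hence $\dim_H(\ee\cap[t,t+r))>\alpha$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:left}
For $t\in(0,1)$ we have $d^-(t)=\dim_H(\ee\cap[t,R^-(t)))$.
\end{lemma}
\begin{proof}
Let $R=R^-(t)\ge t$ and $\phi(s)=\dim_H(\ee\cap[s,R))$. We claim that $\phi(s)\to\phi(t)$ as $s\nearrow t$. For $R=1$ this is Corollary \ref{cor:eta}. Otherwise $R=t_R(w)$ with $t_*(w)<t\le t_R(w)$. If $m(R)=\f$, then $\phi$ vanishes on $[t_*(w),R]$. If $m(R)<\f$, then $Z_s/Z_R\to Z_t/Z_R$ coefficientwise, and hence locally uniformly by Lemma \ref{lem:factor}. The claim then follows from Hurwitz's theorem and Proposition \ref{prop:dim}. It gives $d^-(t)\le\phi(t)$.

For the converse let $\mathcal F$ be the family of extended intervals with $t_R<t$, and fix $s_0<t$. We find $s\in[s_0,t)$ lying in no member of $\mathcal F$. If $s_0$ has this property, take $s=s_0$. Otherwise let $s$ be the largest right endpoint of a member containing $s_0$. It exists because $t_R(w)-t_*(w)\le2\beta^{-|w|}$. By Lemma \ref{lem:ext}(ii), a member containing $s$ would contain $s_0$, contradicting maximality.

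Every extended interval containing $s$ now satisfies $t_*<t\le t_R$. So $R^+(s)\ge R$, and Lemma \ref{lem:right} gives
\[
\dim_H(\ee\cap(s_0,t))\ge d^+(s)\ge\phi(t).
\]
Letting $s_0\nearrow t$ proves the lemma, and with it Theorem \ref{main:2}.
\end{proof}

\section{Proof of Theorem \ref{main:3}}\label{sec:3}

Put $\de':=(\de_1-1)\de_2\de_3\ldots$, so that $(\de')_\beta=1-1/\beta$. Consider the condition
\begin{equation}\label{eq:C}
\si^n\de\succ\de'\quad\text{for all }n\ge1.
\end{equation}
The following lemma is a version of the well-known extremal property of balanced sequences; see \cite{AG}.

\begin{lemma}\label{lem:bal}
Every $\theta>0$ is the slope of one balanced base. A base is balanced if and only if \eqref{eq:C} holds.
\end{lemma}
\begin{proof}
Let $S_k=\de_1+\dots+\de_k$. If $S_k=\lceil k\theta\rceil$ for all $k$, then
\begin{equation}\label{eq:sub}
S_k-1\le S_{n+k}-S_n\le S_k\qquad(n,k\ge1).
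\end{equation}
This gives $\de'\lle\si^n\de\lle\de$, and Lemma \ref{lem:parry} yields the first claim. If $\si^n\de=\de'$, then $S_{(j+1)n}=S_{jn}+S_n-1$ for all $j\ge1$. Hence $n\theta=\lceil n\theta\rceil-1$, which is impossible. So \eqref{eq:C} holds.

Conversely, assume \eqref{eq:C}. Then $X=\Sigma(\de',\de)$ contains $\de'$ and $\de$, and $D_X=1-z$. By Lemma \ref{lem:knead}, $L_k=k+1$, so there is one gap of each level. Moreover,
\[
\sum_{i\le k}(x_i-\de_i')=N_k(x)-N_{k-1}(x)\in\set{0,1}\qquad(x\in X).
\]
Taking $x=\si^n\de$ gives \eqref{eq:sub}. By sub- and superadditivity, $\theta=\lim S_n/n$ exists and $n\theta\le S_n\le n\theta+1$. Suppose $S_n=n\theta+1$ for some $n$. Since $\si^n\de\ne\de'$, some $k$ has $S_{n+k}=S_n+S_k$, and this forces $S_k=k\theta$. Then \eqref{eq:sub} gives both $S_{nk}\le nk\theta$ and $S_{nk}\ge nk\theta+1$, a contradiction. So $S_n=\lceil n\theta\rceil$ for all $n$.
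\end{proof}

\begin{lemma}\label{lem:iso}
If \eqref{eq:C} fails, then $\ee$ has an isolated point.
\end{lemma}
\begin{proof}
If $\de'\lle x\lle\de$, then $\de_1x$ or $(\de_1-1)x$ satisfies the same inequalities. By compactness $\Sigma(\de',\de)$ is nonempty. Let $a$ be its smallest point, and choose $n\ge1$ with $\si^n\de\lle\de'\lle a$. If $\de$ were a shift of $a$, then $a=\de'=\si^n\de=\si^na$. So $\de$ and $\de'$ would be distinct points of one periodic orbit with the same image under $\si$, which is impossible. Hence $a$ is the expansion of a point of $\ee$ at which $m(\cdot)$ is finite.

Choose $t\in\ee$ with $m(t)$ minimal, and let $u^\f$ be the smallest shift of $\ga(t)$, with $u$ Lyndon. By Lemma \ref{lem:gamma}, $u$ is $\beta$-Lyndon and $s:=t_R(u)\ge t>0$. By minimality $m(s)=m(t)$, so $\ga(s)=\si^i(u^\f)$ for some $0\le i<|u|$. If $s'\in\ee$, $s'>s$ and $b(s')$ begins with $u$, then $\si^ib(s')\succ\ga(s)$. This contradicts Lemma \ref{lem:gamma}. So $s$ is isolated in $\ee$ from the right. It is isolated from the left because $\ee$ misses $[t_L(u),s)$.
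\end{proof}

\begin{proof}[Proof of Theorem \ref{main:3}]
Since $\eta$ is continuous, $\bb$ has no isolated points, and so (b) implies (c). By Lemmas \ref{lem:bal} and \ref{lem:iso}, (c) implies (a).

Assume (a). By \eqref{eq:C}, $\de'$ is self-minimal and not periodic. For $X=\Sigma(\de',\de)$ we have $D_X=1-z$. So by Lemma \ref{lem:knead}(iii), the only possible periodic orbit in $X$ is that of $\de$. Thus $w^\f\prec\de'$ for every $\beta$-Lyndon word $w$. By Lemma \ref{lem:prefix}, $b(t)\lle\de'$ for every $t\in\ee$. It follows that $\ee\subset[0,1-1/\beta]$ and $\tau\le1-1/\beta$. It also follows that $m(t)=\f$ on $\ee$, so $t_*=t_L$ for all words.

Let $w$ and $w'$ be Lyndon prefixes of $\de'$ with $|w|<|w'|$. By \eqref{eq:order}, $w^\f\prec(w')^\f\prec\de'$. So every concatenation $\xi$ of $w$ and $w'$ satisfies $w^\f\lle\xi\lle\de'$. Let $u\in\set{w,w'}$, and let $u'$ be a nonempty proper suffix of $u$. Then
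\[
w^\f\lle u^\f\prec u'\xi\lle u'\si^{|u|}\de'\lle\de.
\]
Hence all concatenations lie in $\K(t_R(w))$, and $\eta(t_R(w))>0$. Letting $|w|\to\f$ gives $\tau=1-1/\beta$.

A greedy expansion is the largest expansion, so $b(\tau)\lge\de'$, and every $t_R$ is less than $\tau$. Theorem \ref{main:1} now gives the formula for $\bb$. Since $\ee$ misses the $\beta$-Lyndon intervals, $\ee\setminus\bb\subset\set\tau$. As $\tau=\sup\bb$, we obtain (b). Finally, $\tau\in\ee$ if and only if $b(\tau)=\de'$. By Lemma \ref{lem:parry} this happens if and only if $\de$ is not periodic, that is, if and only if the slope is irrational.
\end{proof}

\section{Proof of Theorem \ref{main:4}}\label{sec:4}

Fix $t_0\in\overline\bb\setminus\set0$. Suppose $\eta$ is $\alpha$-H\"older on an open interval $U\ni t_0$. The set $\eta(\bb\cap U)$ contains an interval, since every positive value of $\eta$ is taken on $\bb$. Hence $\alpha\le\dim_H(\bb\cap U)\le\eta(\inf U)$. Shrinking $U$ gives
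\begin{equation}\label{eq:upper}
\Hol(\eta,t_0)\le\eta(t_0).
\end{equation}
This settles the case $t_0=\tau$. Now let $t_0<\tau$ and $\rho_0=\rho(t_0)=1/\la$, and let $k$ be the multiplicity of $\rho_0$ as a zero of $Z_{t_0}$.

\begin{lemma}\label{lem:mult}
We have $k=2$ if $t_0$ is exceptional, and $k=1$ otherwise.
\end{lemma}
\begin{proof}
For $t_0\in\bb$ this is Proposition \ref{prop:plateau}(ii). Otherwise, by Theorem \ref{main:1}, $t_0=t_*(w)$ with $t_R(w)\in\bb$, and $\rho_0$ is a simple zero of $Z_{t_R}$. If $m(t_R)=\f$, then $Z_{t_0}=Z_{t_R}$. If not, then $Z_{t_0}\doteq Z_{t_R}\cdot(1-z^p-G(z))$ by Lemma \ref{lem:factor}. By Lemmas \ref{lem:factor} and \ref{lem:ineq}, the last factor vanishes at $\rho_0$ exactly when $t_0$ is exceptional. In that case it equals $1-z^p-z^m$, and its zero is simple.
\end{proof}

For the lower bound we compare truncated power series, as in \cite{CT}. General bounds involving a multiplicity in this way were obtained by Bandtlow and Rugh \cite{BR}.

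\begin{lemma}\label{lem:lower}
We have $\Hol(\eta,t_0)\ge\eta(t_0)/k$.
\end{lemma}
\begin{proof}
Let $t<t'$ be close to $t_0$, and let $n$ be maximal with $t'-t\le\beta^{-n}t_0/2$. A $\beta$-Lyndon interval has length $\beta^{-|w|}t_R(w)$ and contains no point of $\ee$. So at most one word $w$ with $|w|\le n$ has $t_R(w)\in[t,t')$. Thus $Z_t$ and $\psi Z_{t'}$ agree up to order $n$, where $\psi=1$ or $\psi=1-z^{|w|}$. Evaluating at the zero $\rho(t)$ of $Z_t$ and using \eqref{eq:Z}, we get
\[
|Z_{t'}(\rho(t))|\le Cn\rho(t)^n=Cn\beta^{-n\eta(t)},
\]
with $C$ independent of $t$ and $t'$.

As $t'\to t_0$ from either side, $Z_{t'}$ converges locally uniformly to a function $\doteq Z_{t_0}$. So in a small fixed disc around $\rho_0$ it has exactly $k$ zeros $\zeta_j$, counted with multiplicity. By the minimum modulus principle, $|Z_{t'}(z)|\ge c\prod_j|z-\zeta_j|$ on this disc, with $c>0$ independent of $t'$. Since $|\zeta_j|\ge\rho(t')\ge\rho(t)$, we obtain
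\[
c\,(\rho(t')-\rho(t))^k\le Cn\beta^{-n\eta(t)}.
\]
Now $\beta^{-n}$ is comparable to $t'-t$, and $\rho(t')-\rho(t)$ is comparable to $\eta(t)-\eta(t')$. The lemma follows by continuity of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:4}]
By \eqref{eq:upper} and Lemmas \ref{lem:mult} and \ref{lem:lower}, it remains to prove $\Hol(\eta,t_0)\le\eta(t_0)/2$ for exceptional $t_0=t_*(w)$. Then $a^*=b(t_0)=w^-v^\f$ and $\de=v^+w^\f\in\K(t_R(w))$.

Let $u$ be a Lyndon prefix of $a^*$ of large length $n$, and let $t=t_R(u)$. Then $0<t_0-t\le\beta^{-n}$. Both $\K(t)$ and $\K(t_0)$ have largest point $\de$. So at the zero $z=\rho(t)$ of $D_t$,
\[
D_{t_0}(z)=[a^*]-[u^\f]=z^n\big([\si^na^*]-[u^\f]\big).
\]
As $n\to\f$ we have $z\to\rho_0$ and $[u^\f]\to(a^*)_\la$. By Lemma \ref{lem:factor}, $(a^*)_\la=(w^\f)_\la$. The sequence $\si^na^*$ lies on the finite orbit of $v^\f$, which does not contain $w^\f$ by Lemma \ref{lem:ineq}. Proposition \ref{prop:plateau}(ii), applied at $t_R(w)$, shows that $(y)_\la>(w^\f)_\la$ for every $y$ on this orbit. Hence $D_{t_0}(\rho(t))\ge c\rho(t)^n$ for some $c>0$ and all large $n$. As $\rho_0$ is a double zero of $D_{t_0}$, there is $c'>0$ with
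\[
(\rho_0-\rho(t))^2\ge c'\rho(t)^n=c'\beta^{-n\eta(t)}\ge c'(t_0-t)^{\eta(t)}.
\]
Letting $n\to\f$ gives the required bound.
\end{proof}

\section{Final remarks}\label{sec:final}

Exceptional points do occur. Let $\beta\approx1.722$ be the largest root of $x^4-x^3-x^2-x+1$, so that $\de(\beta)=11(001)^\f$. For $w=001$ we have $m=2$, $v=10$ and $\si^2\de=w^\f$. The set $K_\beta(t_R)$ is coded by the irreducible subshift of finite type that forbids $11$ and $000$. Its entropy is $\log\la$, where $\la^{-2}+\la^{-3}=1$. Every proper subshift has smaller entropy \cite[Corollary 4.4.9]{LM}, so $t_R\in\bb_\beta$. Hence $t_*=(000(10)^\f)_\beta$ is exceptional, and
\[
\Hol(\eta_\beta,t_*)=\frac{\log\la}{2\log\beta}=\frac{\eta_\beta(t_*)}2.
\]
So the bound $\Hol(\eta_\beta,t)\ge\eta_\beta(t)$ considered in \cite{KLX} can fail, even when $t\in\ee_\beta$ and the orbit of $1$ stays away from the hole. Double zeros of kneading determinants of Lorenz maps were found in \cite{GH}. A double pole for the doubling map with a sliding hole, with numerical evidence of its effect on the H\"older exponent, appears in \cite{BR}. We have not listed all bases with an exceptional point, and Theorem \ref{main:4} does not treat $t=0$.

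The joint continuity in Corollary \ref{cor:eta} answers a question raised in the introduction of the arXiv version of \cite{AK3}. For related continuity results on two symbols see \cite{LSZ}.

Finally, Theorems \ref{main:1} and \ref{main:2} give the dimension of the difference of the two bifurcation sets in every base:
\[
\dim_H(\ee_\beta\setminus\bb_\beta)=\sup_{w:\ 0<t_R(w)\in\bb_\beta}\frac{-\log\rho(t_*(w),t_R(w))}{\log\beta}.
\]

\begin{thebibliography}{99}

\bibitem{AK0} P.~Allaart and D.~Kong. Relative bifurcation sets and the local dimension of univoque bases. arXiv:1809.00323.

\bibitem{AK1} P.~Allaart and D.~Kong. Critical values for the $\beta$-transformation with a hole at $0$. {\em Ergodic Theory Dynam. Systems}, 43:1785--1828, 2023.

\bibitem{AK2} P.~Allaart and D.~Kong. Entropy plateaus, transitivity and bifurcation sets for the $\beta$-transformation with a hole at $0$. arXiv:2304.06892.

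\bibitem{AK3} P.~Allaart and D.~Kong. The $\beta$-transformation with a hole at $0$: the general case. arXiv:2411.03516.

\bibitem{AG} J.-P.~Allouche and A.~Glen. Extremal properties of (epi)Sturmian sequences and distribution modulo $1$. {\em Enseign. Math.}, 56:365--401, 2010.

\bibitem{BK} S.~Baker and D.~Kong. Two bifurcation sets arising from the beta transformation with a hole at $0$. {\em Indag. Math.}, 31:436--449, 2020. arXiv:1904.07007.

\bibitem{BR} O.~F.~Bandtlow and H.~H.~Rugh. Entropy-continuity for interval maps with holes. arXiv:1510.06043.

\bibitem{CT} C.~Carminati and G.~Tiozzo. The local H\"older exponent for the dimension of invariant subsets of the circle. {\em Ergodic Theory Dynam. Systems}, 37:1825--1840, 2017.

\bibitem{GH} P.~Glendinning and T.~Hall. Zeros of the kneading invariant and topological entropy for Lorenz maps. {\em Nonlinearity}, 9:999--1014, 1996.

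\bibitem{KKLL} C.~Kalle, D.~Kong, N.~Langeveld and W.~Li. The $\beta$-transformation with a hole at $0$. {\em Ergodic Theory Dynam. Systems}, 40:2482--2514, 2020.

\bibitem{KLX} R.~Kuang, B.~Li and Y.~Xiao. The Hausdorff dimension of the survivor set for beta-transformations. arXiv:2604.23737.

\bibitem{LY} A.~Lasota and J.~A.~Yorke. On the existence of invariant measures for piecewise monotonic transformations. {\em Trans. Amer. Math. Soc.}, 186:481--488, 1973.

\bibitem{LM} D.~Lind and B.~Marcus. {\em An introduction to symbolic dynamics and coding}. Cambridge University Press, 1995.

\bibitem{Lo} M.~Lothaire. {\em Combinatorics on words}. Cambridge University Press, 1997.

\bibitem{LSZ} J.~Lu, W.~Steiner and Y.~Zou. Hausdorff dimension of double base expansions and binary shifts with a hole. arXiv:2509.04227.

\bibitem{MT} J.~Milnor and W.~Thurston. On iterated maps of the interval. In {\em Dynamical systems}, Lecture Notes in Math. 1342, pages 465--563. Springer, 1988.

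\bibitem{P60} W.~Parry. On the $\beta$-expansions of real numbers. {\em Acta Math. Acad. Sci. Hungar.}, 11:401--416, 1960.

\bibitem{P66} W.~Parry. Symbolic dynamics and transformations of the unit interval. {\em Trans. Amer. Math. Soc.}, 122:368--378, 1966.

\bibitem{R} P.~Raith. Hausdorff dimension for piecewise monotonic maps. {\em Studia Math.}, 94:17--33, 1989.

\bibitem{SL} Y.~Sun and B.~Li. Two bifurcation sets of expansive Lorenz maps with a hole at the critical point. arXiv:2404.04008.

\bibitem{U86} M.~Urba\'nski. On Hausdorff dimension of invariant sets for expanding maps of a circle. {\em Ergodic Theory Dynam. Systems}, 6:295--309, 1986.

\bibitem{U87} M.~Urba\'nski. Invariant subsets of expanding mappings of the circle. {\em Ergodic Theory Dynam. Systems}, 7:627--645, 1987.

\end{thebibliography}

\end{document}
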